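\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}\newcommand{\HH}{\mathbb H}
\newcommand{\OO}{\mathcal O}\newcommand{\A}{\mathcal A}\newcommand{\Sy}{\mathcal S}\newcommand{\T}{\mathcal T}\newcommand{\Net}{\mathcal N}
\newcommand{\bb}{\mathbf b}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\Gal}{Gal}\DeclareMathOperator{\m}{m}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{quoted}{Theorem}\renewcommand{\thequoted}{\Alph{quoted}}

\title{Mahler's measure and an effective form of Borel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boyd and Rodriguez-Villegas expressed $\pi\m(A)$, for certain two variable polynomials $A$, as a combination of normalized zeta values $V_F$ with unspecified rational coefficients, and they asked for an a priori bound on these coefficients. We give such a bound, and we remove the hypothesis of multiplicative dependence from their theorem. The main step is an effective form of Borel's theorem on $\zeta_F(2)$, valid for every number field. If $F$ has degree $n$ and a real place, the rational number in that theorem has logarithmic height at most $C^n|\Delta_F|^4$, with $C$ an effective absolute constant. The coefficients are therefore determined by a number of decimal places polynomial in the discriminant.
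\end{abstract}
\maketitle

\section*{Introduction}

Our purpose is to control the rational number $r$ in identities of the form
\[
\pi\m(A)=r\,V_F,\qquad V_F=\frac{|\Delta_F|^{3/2}}{(2\pi)^{2n-2}}\,\zeta_F(2). \tag{a}
\]
Here $\m(A)$ is the logarithmic Mahler measure of a two variable polynomial, and $F$ is a number field of degree $n$ with one complex place. For instance, (a) holds for the $A$-polynomial of the manifold m389, with $F$ the quartic field of discriminant $-688$, and $r$ agrees with $12$ to 28 decimal places \cite[Example 5]{BRV}.

The general result is Theorem 3 of Boyd and Rodriguez-Villegas \cite{BRV}. For $A$ in their class $\A$, the number $2\pi\m(A)$ is a signed sum of values $D(\xi_k)$ of the Bloch--Wigner dilogarithm, attached to points $w_k$ of the curve $A(x,y)=0$. They assume that each $\xi_k$ is defined over a field $F_k$ with one complex place, and that
\[
x(w_k)\wedge y(w_k)=0\quad\text{for all }k. \tag{b}
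\]
They conclude that $\pi\m(A)=\sum r_kV_{F_k}$ with $r_k\in\Q$. The rationality comes from Borel's theorem, which says nothing about denominators, so no numerical calculation identifies the $r_k$. The introduction of \cite{BRV} asks for an a priori bound on the height of Borel's rational number.

We prove one. For a number field $F$ with $s\ge1$ complex places, let $R_F$ be the covolume of the lattice of dilogarithm values of its Bloch group, and define $V_F$ as in (a) with $2n-2s$ in place of $2n-2$. We show in Theorem 1 that
\[
\frac{R_F}{V_F}=\frac{u_F}{q_F},\qquad u_F\le C^n,\qquad q_F\le\exp\bigl(C^n|\Delta_F|^\kappa\bigr), \tag{c}
\]
with positive integers $u_F,q_F$ and an effective absolute constant $C$. The exponent $\kappa$ is $4$ if $F$ has a real place, and it is at most $12$ in all cases. In Theorem 2 we deduce that $\pi\m(A)=\sum r_kV_{F_k}$ holds \emph{without} hypothesis (b), and that the denominator of $r_k$ divides an explicit multiple of $q_{F_k}$. For $A$ with rational coefficients, Theorem 3 gives this multiple without any knowledge of the $\xi_k$.

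The bound (c) rests on three facts.

\medskip
{\bf A.} Up to a small index, the regulator lattice is the lattice of periods of the Borel classes on a congruence subgroup $\Gamma\subset\SL_N(\OO_F)$, where $N=3$ if $F$ has a real place.

\medskip
{\bf B.} The Borel classes span $H^3(\Gamma,\R)$.

\medskip
{\bf C.} The cohomology of $\Gamma$ is carried by a simplicial complex whose size is about the covolume of $\Gamma$.

\medskip
By {\bf C} and Cramer's rule there are integral cocycles of controlled size, and by {\bf B} they are combinations of Borel classes. We estimate the coefficients on a compact arithmetic manifold, and {\bf A} turns this into a lower bound for $R_F$.

Some comments on earlier work are in order. Fact {\bf A} follows from connectivity theorems of van der Kallen \cite{vdK} and Church, Farb and Putman \cite{CFP}. Stability in this range with $2$ inverted is due to Bernard, Miller and Sroka \cite{BMS}, but we need to bound the power of $2$ as well. Fact {\bf B} is a case of a theorem of Bader and Sauer \cite{BS}; see also Li and Sun \cite{LS}. Counting cells and applying Hadamard's inequality is the method by which Soul\'e \cite{So}, Emery \cite{Em}, and Bayer-Fluckiger, Emery and Houriet \cite{BEH} bound \emph{torsion} in $K$-groups. Nets are used in this way by Gelander \cite{Ge}, and the link between regulators and the size of cycles is a theme of \cite{BSV}.

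Lichtenbaum's conjecture predicts $R_F/V_F$ in terms of $\#K_2(\OO_F)$. It is known for abelian fields, so for imaginary quadratic fields there is an exact formula \cite{BdJ}, but it is open in general. Single identities over other fields have been proved by explicit geometry, as in \cite{Me}. Later work on the Mahler measure side, such as \cite{GM} on the formula for $\m(A)$ and \cite{GT} on Chinburg's conjecture, goes in other directions. We know of no earlier bound for $q_F$ that holds for all fields. Ours is exponential in a power of the discriminant, and so it falls short of the analogue of Lehmer's conjecture mentioned in \cite{BRV}; see \S8.

\section{The regulator lattice}

Throughout, $C$ denotes an effectively computable absolute constant, which may change from line to line. Homology has integer coefficients unless others are shown.

For a field $F$, let $B(F)$ be the Bloch group in the sense of Suslin \cite{Su2}. It is the kernel of the map $\partial[z]=z\otimes(1-z)$ from $\Z[F\setminus\{0,1\}]$, modulo the five term relation, to $(F^*\otimes F^*)/\langle a\otimes b+b\otimes a\rangle$.

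In \S\S1--5, $F$ is a number field of degree $n$ with ring of integers $\OO$, and $\Delta=|\Delta_F|$. It has $r_1$ real places and $s\ge1$ complex places, the latter given by embeddings $\sigma_1,\dots,\sigma_s$. Put
\[
\Lambda_F=\{(D(\sigma_1\xi),\dots,D(\sigma_s\xi)):\xi\in B(F)\}\subset\R^s,\qquad
V_F=\frac{\Delta^{3/2}\zeta_F(2)}{(2\pi)^{2n-2s}} .
\]
We take $N=3$ if $r_1>0$, $N=4$ if $r_1=0$ and $s\ge2$, and $N=5$ if $F$ is imaginary quadratic. We set
\[
\kappa=(N^2-1)/2,\quad\text{that is, } \kappa=4,\ 15/2,\ 12\text{ respectively.}
\]

For $k\ge2$ the continuous cohomology $H^3_c(\GL_k(\C),\R)\cong H^3(U(k),\R)$ is a line, corresponding to the invariant form $\operatorname{tr}(X[Y,Z])$. The \emph{Borel class} $b$ is the element that restricts to the hyperbolic volume class on $\SL_2(\C)$. We use three properties of it.
\begin{enumerate}
\item[(i)] Its pull-back to $\C^*\times\SL_k(\C)$ comes from the second factor, by the K\"unneth formula.
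\item[(ii)] Its pull-back by the adjoint representation of $\SL_2(\C)$ is $4$ times the volume class, since the trace form is multiplied by $4$.
\item[(iii)] Its value on a cycle in the stabilizer of the first basis vector equals its value on the projection of that cycle to $\GL_{k-1}(\C)$. To see this, conjugate by $\operatorname{diag}(t,1,\dots,1)$ and let $t\to0$ in a continuous cocycle.
\end{enumerate}
Let $b_i=\sigma_i^*b$, and let $\bb=(b_1,\dots,b_s)\colon H_3(\GL(F))\to\R^s$. The following is due to Bloch, Borel and Suslin; see \cite{Bo1,Su2,NY}.

\begin{quoted}
There is a natural map $H_3(\GL(F))\to B(F)$ whose composite with the Hurewicz map is a surjection $K_3(F)\to B(F)$. Under it, $D\circ\sigma_i$ pulls back to $b_i$, up to a universal sign. The map $B(F)\to\Lambda_F$ has finite kernel, and $\Lambda_F$ is a lattice in $\R^s$.
\end{quoted}

We write $R_F$ for the covolume of $\Lambda_F$. Since $K_2$ of a finite field vanishes, $K_3(\OO)\to K_3(F)$ is onto. Hence
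\begin{equation}\label{stable}
\Lambda_F=\bb\bigl(H_3(\GL(\OO))\bigr).
\end{equation}

\section{Reduction to small matrices}

Let $\mathcal B_k$ be the simplicial complex whose simplices are the non-empty subsets of bases of $\OO^k$. Part (1) below is in \cite[\S\S2,\,4]{vdK}, and part (2) is contained in \cite[Theorem E]{CFP}.

\begin{quoted}
{\rm(1)} The complex $\mathcal B_k$ is $(k-3)$-connected, and $H_3(\GL_8(\OO))\to H_3(\GL(\OO))$ is onto.

{\rm(2)} If $F$ has at least two archimedean places, one of them real, then $\mathcal B_k$ is $(k-2)$-connected.
\end{quoted}

Let $k>N$ and $G=\GL_k(\OO)$. By our choice of $N$ the complex $\mathcal B_k$ is $2$-connected, so the equivariant homology $H_3^G(\mathcal B_k)$ maps onto $H_3(G)$. The group $G$ is transitive on $p$-simplices, with stabilizer
\[
G_p=U_p\rtimes\bigl(S_{p+1}\times\GL_l(\OO)\bigr),\qquad U_p=\operatorname{Hom}(\OO^l,\OO^{p+1}),\quad l=k-p-1 .
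\]
There is therefore a spectral sequence $E^1_{p,q}=H_q(G_p,\operatorname{sgn})\Rightarrow H^G_{p+q}(\mathcal B_k)$, where $\operatorname{sgn}$ is the sign character of $S_{p+1}$.

We bound the exponent of $E^1_{p,q}$ for $p\ge1$ and $p+q=3$. By Hochschild--Serre, this group is filtered by subquotients of
\[
H_i\bigl(S_{p+1}\times\GL_l(\OO),\ \textstyle\bigwedge^j_\Z U_p\otimes\operatorname{sgn}\bigr),\qquad i+j=q\le2 .
\]
Recall that if a central element acts on the coefficients by $-1$, then homology is killed by $2$.
\begin{itemize}
\item For $j=0$, apply this to the transposition in $S_2\times\GL_l(\OO)$ and use the transfer. The group is killed by $(p+1)!$, and by $2$ if $i=0$.
\item For $j=1$, apply it to $-1\in\GL_l(\OO)$. The group is killed by $2$.
\item For $j=2$ we have $i=0$, $p=1$ and $l\ge2$. The group is a quotient of a sum of copies of the $\GL_l(\Z)$-coinvariants of $\Z^l\otimes\Z^l$. In these, for $\alpha\ne\beta$, a change of sign gives $2e_\alpha\otimes e_\beta=0$, and $e_\beta\mapsto e_\beta+e_\alpha$ gives $e_\alpha\otimes e_\alpha=0$. The group is killed by $2$.
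\end{itemize}
Thus $E^1_{1,2}$, $E^1_{2,1}$ and $E^1_{3,0}$ are killed by $8$, $12$ and $2$. It follows that $192\,H_3(G)$ lies in the image of $H_3(G_0)$. By property (iii),
\[
192\,\bb\bigl(H_3(\GL_k(\OO))\bigr)\subset\bb\bigl(H_3(\GL_{k-1}(\OO))\bigr).
\]
Starting from \eqref{stable} and $k=8$, we obtain $192^5\Lambda_F\subset\bb(H_3(\GL_N(\OO)))$.

Now fix the level $\ell=10^7$ and put
\[
\Gamma=\{\gamma\in\SL_N(\OO):\gamma\equiv1\bmod\ell\}.
\]
This group is torsion free, of index at most $C^n$ in $\SL_N(\OO)$. Let $U$ be a complement to the roots of unity in $\OO^*$, viewed as a group of scalar matrices. Then $U\times\Gamma$ has index at most $C^n$ in $\GL_N(\OO)$. The transfer to this subgroup and property (i) give the following.

\begin{proposition}
There is a positive integer $J\le C^n$ with $J\Lambda_F\subset\bb(H_3(\Gamma))\subset\Lambda_F$.
\end{proposition}

\section{The thick part of the symmetric space}

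Let $\Sy=\prod_{v\mid\infty}\Sy_v$ be the symmetric space of $\SL_N(F\otimes\R)$. A point $P\in\Sy$ is a family of Euclidean or Hermitian norms $\|\cdot\|_{P,v}$ on the spaces $F_v^N$, for each of which the standard basis has volume $1$. We use the invariant metric
\[
d(P,P')=\max_v d_v(P_v,P'_v),\qquad d_v(P_v,P'_v)=\max_{a\ne0}\Bigl|\log\frac{\|a\|_{P,v}}{\|a\|_{P',v}}\Bigr| .
\]
Its balls are products of balls. This is why our constants are only exponential in $n$.

Let $W\subset F^N$ be a subspace, $\omega$ the wedge product of a basis of $W$, and $\mathfrak c(\omega)$ the fractional ideal generated by the coordinates of $\omega$. The height of $W$ is
\[
h_P(W)=\frac1n\Bigl(\sum_{v\mid\infty}[F_v:\R]\log\|\omega\|_{P,v}-\log\mathrm N\mathfrak c(\omega)\Bigr),
\]
so that $h_P(0)=h_P(F^N)=0$. The \emph{slope} of $W'/W$ is $(h_P(W')-h_P(W))/\dim(W'/W)$. This quotient is \emph{semistable} if none of its non-zero subspaces has smaller slope. We need the reduction theory of Stuhler and Grayson \cite{Gr}.

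\begin{quoted}
We have $h_P(W\cap W')+h_P(W+W')\le h_P(W)+h_P(W')$, and only finitely many subspaces have height below a given bound. There is a unique flag $0=W_0\subset\dots\subset W_l=F^N$, the canonical flag, whose successive quotients are semistable with slopes $\lambda_1<\dots<\lambda_l$. The points $(\dim W_i,h_P(W_i))$ are the vertices of the lower convex hull of all the points $(\dim W,h_P(W))$.
\end{quoted}

Define
\[
\delta(P)=-\min_Wh_P(W)\ge0,\qquad \T=\{P\in\Sy:\delta(P)\le3\}.
\]
We first retract $\Sy$ onto $\T$. Given $P$, split each $F_v^N$ orthogonally along the canonical flag and multiply the norm on the $i$-th piece by $e^{-\tau\lambda_i}$, where $0\le\tau<1$. The volume is unchanged, the quotients stay semistable, and their slopes become $(1-\tau)\lambda_i$. So the flag is still canonical, and $\delta$ is multiplied by $1-\tau$. Let $\rho(P)$ be the result for $\tau=1-3/\max(3,\delta(P))$. Then $\rho\colon\Sy\to\T$ is $\Gamma$-equivariant and is the identity on $\T$.

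To see that $\rho$ is continuous, consider for each flag the closed set of $P$ at which its quotients are semistable with weakly increasing slopes. At such a $P$ the canonical flag is obtained by merging quotients of equal slope. Hence $\rho$ may be computed from the given flag, and it is continuous on that set. The members of the flag have height $\le0$ there, so these closed sets form a locally finite cover of $\Sy$. This proves continuity.

Next we bound displacements. Let $P\in\T$, and let $g\ne0$ be a matrix over $\OO$ whose operator norm for $P$ is at most $\varepsilon\le1$ at every archimedean place. Let $\omega$ be the wedge of a basis of $\ker g$, and complete this basis by $a_1,\dots,a_k$. At every place $v$, with the maximum norm at the finite ones,
\[
\|\omega\|_v\,\|ga_1\wedge\dots\wedge ga_k\|_v\le\|g\|_v^k\,\|\omega\wedge a_1\wedge\dots\wedge a_k\|_v .
\]
Indeed, we may change the $a_i$ by elements of $\ker g\otimes F_v$ so that they lie in an orthogonal complement. Taking logarithms and summing over all places gives
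\[
-6\le h_P(\ker g)+h_P(\operatorname{im}g)\le k\log\varepsilon\le\log\varepsilon .
\]
Now suppose that $\gamma\in\Gamma$ and $d(P,\gamma P)\le8$. Then $g=(\gamma-1)/\ell$ is integral and has norm at most $(e^8+1)/\ell<e^{-6}$ at every archimedean place. So $g=0$. We have proved the following.

\begin{proposition}
There is a continuous $\Gamma$-equivariant retraction $\rho\colon\Sy\to\T$. Every $\gamma\ne1$ in $\Gamma$ moves every point of $\T$ a distance greater than $8$.
\end{proposition}

\section{A compact manifold in the thick part}

We use two classical volume formulas; see \cite{We} and \cite[\S7]{Bo2}.

\begin{quoted}
{\rm(1)} For a product of Haar measures on $\SL_N(\R)$ and $\SL_N(\C)$ that do not depend on $F$, the covolume of $\SL_N(\OO)$ is $\Delta^\kappa\zeta_F(2)\cdots\zeta_F(N)$.

{\rm(2)} Let $Q$ be a quaternion division algebra over $F$, ramified at all real places, with reduced discriminant $\mathfrak d$. Let $\mathcal M^1$ be the group of elements of norm $1$ in a maximal order $\mathcal M$. Then $\mathcal M^1\backslash(\HH^3)^s$ is compact, of volume $2^{1-s}V_F\prod_{\mathfrak p\mid\mathfrak d}(\mathrm N\mathfrak p-1)$.
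\end{quoted}

Choose $Q$ ramified at the real places, at one prime above $2$ and, if parity requires it, at one prime above $3$. Then $\mathfrak d$ divides $6$. Let $\Gamma'$ be the group of $\gamma\in\mathcal M^1$ with $\gamma\equiv1\bmod6\ell\mathcal M$, and put $M=\Gamma'\backslash(\HH^3)^s$. This is a closed oriented manifold, and
\begin{equation}\label{volM}
4^s\vol(M)=u\,V_F\quad\text{for a positive integer }u\le C^n .
\end{equation}

We shall map $M$ to $\Gamma\backslash\T$ by the adjoint representation. The form $\langle a,a'\rangle=\operatorname{trd}(a\overline{a'})$ is anisotropic on $Q$. It is integral on $\mathcal M$, with discriminant $\mathfrak d^2$. Let $Q_0$ and $\mathcal M_0$ be the sets of elements of trace zero. Since $\operatorname{trd}\mathcal M=\OO$, we have $\mathcal M/(\OO\oplus\mathcal M_0)\cong\OO/2\OO$, so $\mathcal M_0$ has discriminant $2\mathfrak d^2$. A standard basis $i,j,ij$ of $Q_0$ has Gram determinant twice a square. Hence the Steinitz class of $\mathcal M_0$ is that of $\mathfrak d$, and $\mathcal M_0\cong\OO^2\oplus\mathfrak d$.

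The submodule $\mathcal L=\OO^2\oplus6\OO$ is free and contains $6\mathcal M_0$. The Gram determinant $\beta$ of a basis of $\mathcal L$ generates $72\OO$. We use this basis to identify $Q_0$ with $F^3\subset F^N$. For $\gamma\in\Gamma'$ and $a\in\mathcal L$ we have $\gamma a\gamma^{-1}-a\in6\ell\mathcal M_0\subset\ell\mathcal L$. So conjugation defines a homomorphism $\Gamma'\to\Gamma$.

At each archimedean place $v$, consider the norms $\|\cdot\|'_v$ on $F_v^3$ having an orthonormal basis in which $\langle\,,\rangle$ is a sum of three squares. There is one such norm if $v$ is real. If $v$ is complex they form a copy of $\SO_3(\C)/\SO_3(\R)=\HH^3$. Multiply $\|\cdot\|'_v$ by $|\beta|_v^{-1/6}$, where $|\cdot|_v$ is the ordinary modulus, so that the basis of $\mathcal L$ has volume $1$. Declare the remaining $N-3$ standard basis vectors orthonormal and orthogonal to $F_v^3$. This gives a $\Gamma'$-equivariant map $\iota\colon(\HH^3)^s\to\Sy$.

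Let $P$ be in the image of $\iota$. Let $W\subset F^3$ be a non-zero subspace, with $\omega$ as in \S3. The Gram determinant $\langle\omega,\omega\rangle$ lies in $\mathfrak c(\omega)^2$, and it is not zero because the form is anisotropic. Also $|\langle\omega,\omega\rangle|_v\le(\|\omega\|'_v)^2$ at each archimedean place. Taking the product over these places, we find
\[
h_P(W)\ge-\tfrac16\dim W\cdot\log72>-3 .
\]
If $W\subset F^{k+1}$ with $k\ge3$, then $F^k$ and $W+F^k$ have height $0$, so $h_P(W)\ge h_P(W\cap F^k)$ by Theorem C. By induction all subspaces of $F^N$ have height greater than $-3$, that is, $P\in\T$.

Let $\vol_i$ be the volume form of the $i$-th factor of $(\HH^3)^s$. With property (ii), we obtain the following.

\begin{proposition}
The map $\iota$ induces a map $M\to\Gamma\backslash\T$. Under it $b_i$ pulls back to the class of $4\vol_i$.
\end{proposition}

\section{Small cocycles and Borel's rational number}

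The following is proved in \cite{BS}; compare \cite[Theorem 1.8]{LS}.

\begin{quoted}
Let $\Gamma$ be an irreducible lattice in a connected semisimple Lie group $G$ with finite center and no compact factors. Then $H^i_c(G,\R)\to H^i(\Gamma,\R)$ is an isomorphism for $i$ less than the real rank of $G$.
\end{quoted}

For $G=\SL_N(F\otimes\R)$ the rank is $(N-1)(r_1+s)\ge4$. In degrees $1,2,3$ the continuous cohomology of $\SL_N(\R)$ vanishes, and that of $\SL_N(\C)$ is spanned by $b$. Hence $b_1,\dots,b_s$ form a basis of $H^3(\Gamma,\R)=H^3(\Gamma\backslash\Sy,\R)$.

\medskip
\emph{The complex.} Let $\Net\subset\T$ be maximal among $\Gamma$-invariant sets whose points are at mutual distance at least $1$. By Proposition 2, every point of $\T$ is at distance less than $1$ from $\Net$, since otherwise its orbit could be added. Let $\Sigma$ be the simplicial complex whose simplices are the subsets of $\Net$ of diameter at most $4$. By Proposition 2 again, $\Gamma$ acts freely on $\Sigma$ and $\Gamma\backslash\Sigma$ is a simplicial complex.

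The open balls of radius $1/2$ about the points of $\Net$ are disjoint. A ball of radius $1/2$ or $9/2$ has volume between $C^{-n}$ and $C^n$. Therefore at most $C^n$ points of $\Net$ lie within distance $4$ of any given point. By Theorem D(1) and the bound $\zeta_F(j)\le\zeta(2)^n$, the set $\Gamma\backslash\Net$ has at most $C^n\Delta^\kappa$ elements. So the number $t$ of $3$-simplices of $\Gamma\backslash\Sigma$ satisfies
\begin{equation}\label{cells}
t\le C^n\Delta^\kappa .
\end{equation}

For each of the six possible spaces $\Sy_v$, fix once and for all a smooth invariant function $\chi_v\colon\Sy_v\times\Sy_v\to[0,1]$ that equals $1$ where $d_v\le1$ and $0$ where $d_v\ge2$. For $P\in\Net$ and $P'\in\T$ put
\[
\chi_P(P')=\prod_v\chi_v(P_v,P'_v),\qquad \psi_P=\chi_P\Big/\sum_{P''\in\Net}\chi_{P''}.
\]
The denominator is at least $1$ on $\T$. The $\psi_P$ are the barycentric coordinates of an equivariant map $\T\to\Sigma$. Composing with $\rho$ gives $f\colon\Gamma\backslash\Sy\to\Gamma\backslash\Sigma$.

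Since $\Sy$ is contractible, there is also an equivariant map $\Sigma\to\Sy$. The composite $\Sy\to\Sigma\to\Sy$ is equivariantly homotopic to the identity along geodesics. Hence $f^*$ is onto in cohomology.

\medskip
\emph{The cocycles.} The simplicial $3$-cocycles on $\Gamma\backslash\Sigma$ form the kernel of a matrix with $t$ columns, each row of which has five entries $\pm1$ and the rest zero. By Cramer's rule, this kernel is spanned over $\R$ by integral vectors whose non-zero entries are minors of the matrix, up to sign. By Hadamard's inequality these vectors $\phi$ satisfy $\|\phi\|_\infty\le5^{t/2}$. For each of them write
\[
f^*\phi=c_1b_1+\dots+c_sb_s,\qquad \mathbf c(\phi)=(c_1,\dots,c_s)\in\R^s .
\]
The vectors $\mathbf c(\phi)$ span $\R^s$, because $f^*$ is onto. As $f^*\phi$ has integral periods, Proposition 1 shows that $J\mathbf c(\phi)$ lies in the dual lattice $\Lambda_F^*$.

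\medskip
\emph{The coefficients.} We estimate $\mathbf c(\phi)$ on $M$, where $\rho$ acts as the identity. Regard $\phi$ as an invariant alternating function of the vertices of $\Sigma$. The pull-back of $f^*\phi$ to $M$ is represented by the Whitney form
\[
\eta=\sum_{P_0,\dots,P_3}\phi(P_0,P_1,P_2,P_3)\,\psi_{P_0}\,d\psi_{P_1}\wedge d\psi_{P_2}\wedge d\psi_{P_3},
\]
in which all functions are composed with $\iota$.

On each factor $\HH^3$, the map $\iota$ is a fixed equivariant embedding followed by a translation of $\Sy_v$. So the derivative of $\chi_P$ along a unit vector tangent to one factor is at most $C$. At any point at most $C^n$ of the $\chi_P$ contribute, so $\sum_P|d\psi_P|\le C^n$ on such a vector. Thus $|\eta|\le C^n\|\phi\|_\infty$ on an orthonormal frame of any one factor.

By Proposition 3, $\eta$ is cohomologous to $4\sum c_i\vol_i$. Multiply by $\prod_{j\ne i}\vol_j$, integrate over $M$, and divide by $\vol(M)$. This gives $4|c_i|\le C^n\|\phi\|_\infty$. In view of \eqref{cells}, the lattice $\Lambda_F^*$ contains $s$ linearly independent vectors of Euclidean length at most
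\[
H=\exp(C^n\Delta^\kappa).
\]
It follows that $1/R_F\le H^s$. Moreover, a non-zero vector of $\Lambda_F$ pairs with one of these vectors to give a non-zero integer, so its length is at least $1/H$.

\medskip
\emph{The rational number.} Let $\mathbf c^{(1)},\dots,\mathbf c^{(s)}$ be a basis of $\Lambda_F^*$. By Proposition 1 the classes $\sum_ic^{(j)}_ib_i$ have integral periods, so the integral of their product over $M$ is an integer. By Proposition 3 and \eqref{volM}, its absolute value is
\[
I=\frac{4^s\vol(M)}{R_F}=\frac{u\,V_F}{R_F}.
\]
Thus $R_F/V_F=u/I$, where $0<I\le C^n\Delta^{3/2}H^s$. After enlarging $C$, we may summarize as follows.

\begin{theorem}
There is an effectively computable absolute constant $C$ with the following property. Let $F$ be a number field of degree $n$ that is not totally real. Let $\kappa=4$ if $F$ has a real place, $\kappa=12$ if $F$ is imaginary quadratic, and $\kappa=15/2$ otherwise. Write $R_F/V_F=u_F/q_F$ in lowest terms. Then
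\[
u_F\le C^n,\qquad q_F\le\exp\bigl(C^n|\Delta_F|^\kappa\bigr).
\]
Moreover, every $\xi\in B(F)$ of infinite order satisfies
\[
\max_i|D(\sigma_i\xi)|\ge\exp\bigl(-C^n|\Delta_F|^\kappa\bigr).
\]
\end{theorem}

By Minkowski's bound for the discriminant, $C^n|\Delta_F|^\kappa$ is at most a fixed power of $|\Delta_F|$, whatever the degree.

\section{Mahler's measure and values of Dedekind zeta functions}

We recall the setting of \cite[\S\S1,\,2]{BRV}, with $\Qbar\subset\C$. Let $A$ be an absolutely irreducible Laurent polynomial over $\Qbar$ whose vertex coefficients are roots of unity. Let $X$ be the smooth projective model of the curve $A(x,y)=0$. Then $A$ belongs to $\A(\Qbar)$ if the symbol $\{x,y\}$ is torsion in $K_2(\Qbar(X))$. Equivalently, there is a \emph{triangulation}
\begin{equation}\label{tri}
c\,(x\wedge y)=\sum_jn_j\,z_j\wedge(1-z_j)\quad\text{in }\textstyle\bigwedge^2\Qbar(X)^*\otimes\Q,
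\end{equation}
with integers $c>0$ and $n_j$.

By \cite[Theorem 1 and (23)]{BRV} there are signs $\epsilon_k$ and points $w_k\in X(\Qbar)$, independent of the triangulation, such that $|x(w_k)|=|y(w_k)|=1$ and
\begin{equation}\label{mahler}
2\pi\m(A)=\sum_k\epsilon_kD(\xi_k),\qquad \xi_k=\frac1c\sum_jn_j[z_j(w_k)],\qquad\partial\xi_k=x(w_k)\wedge y(w_k).
\end{equation}
The terms $[0],[1],[\infty]$ are omitted, and the last equation holds in $\bigwedge^2\Qbar^*\otimes\Q$. We say that an element of $\Q[\Qbar\setminus\{0,1\}]$ is \emph{defined over} $F$ if its class modulo the five term relation is fixed by $\Gal(\Qbar/F)$.

Hypothesis (b) serves to place $\xi_k$ in the Bloch group. We avoid it by noting that complex conjugation inverts both $x(w_k)$ and $y(w_k)$, and so always fixes $\partial\xi_k$. Separating the parts of such elements under conjugation is a familiar device; compare \cite{NY2}.

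Let $L$ be a finite Galois extension of $\Q$ containing $F$, let $\mu_L$ be its group of roots of unity, and put
\[
e_L=\#\mu_L\cdot[L:\Q]^2 .
\]
Suppose that $\xi\in\Z[L\setminus\{0,1\}]$ is defined over $F$, and that $\partial\xi\in\bigwedge^2L^*\otimes\Q$ is fixed by complex conjugation. Let $G\subset\Gal(L/\Q)$ be generated by $\Gal(L/F)$ and complex conjugation, and set
\[
\xi'=\#G\cdot\xi-\sum_{g\in G}g\xi .
\]
Then $\xi'$ is defined over $F$. The sum on the right is fixed by conjugation, so $D$ vanishes on it, and $D(\xi')=\#G\cdot D(\xi)$.

The group $G$ fixes $\partial\xi$, so $\partial\xi'$ is torsion in $(L^*\otimes L^*)/\langle a\otimes b+b\otimes a\rangle$. Since $L^*$ is the product of $\mu_L$ and a free abelian group, this torsion is killed by the even number $\#\mu_L$. Thus $\#\mu_L\cdot\xi'\in B(L)$.

Lift this element to $K_3(L)$ and take its transfer to $K_3(F)$. The restriction of the transfer to $L$ is the sum of the conjugates under $\Gal(L/F)$. We obtain an element of $B(F)$ with dilogarithm $[L:F]\,\#\mu_L\,\#G\cdot D(\xi)$. Therefore
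\begin{equation}\label{descent}
e_LD(\xi)\in D(B(F)).
\end{equation}
If $F$ has one complex place, then $D(B(F))\subset R_F\Z\subset q_F^{-1}V_F\Z$. Applying this to $\xi=c\,\xi_k$, and using \eqref{mahler} and Theorem 1, we arrive at our main result.

\begin{theorem}
Let $A\in\A(\Qbar)$ have the triangulation \eqref{tri}. Suppose that each $\xi_k$ is defined over a number field $F_k$ with exactly one complex place. Let $L_k$ be a finite Galois extension of $\Q$ containing $F_k$ and the arguments of $\xi_k$. Then, with no condition on $x(w_k)\wedge y(w_k)$,
\[
\pi\m(A)=\sum_kr_kV_{F_k},\qquad r_k=\frac{\epsilon_kD(\xi_k)}{2V_{F_k}}\in\frac1{2c\,e_{L_k}q_{F_k}}\,\Z .
\]
In particular, with $C$ and $\kappa=\kappa(F_k)$ as in Theorem 1, the denominator of $r_k$ is at most
\[
Q_k=2c\,e_{L_k}\exp\bigl(C^{[F_k:\Q]}|\Delta_{F_k}|^\kappa\bigr),
\]
and $\kappa=4$ unless $F_k$ is quadratic.
\end{theorem}

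Two different fractions with denominators at most $Q_k$ differ by at least $Q_k^{-2}$. So any approximation to $r_k$ with error less than $1/(2Q_k^2)$ determines it exactly.

\section{Polynomials with rational coefficients}

One sometimes knows that $\{x,y\}$ is torsion without having a triangulation, as in \cite[Example 8]{BRV}. When $A$ has rational coefficients we can still bound the denominators. We use the following results of Suslin \cite{Su1}.

\begin{quoted}
Let $X$ be a geometrically irreducible curve over $\Q$. The kernel of $K_2(\Q(X))\to K_2(\Qbar(X))$ is the image of $K_2(\Q)$. The map $\zeta\otimes f\mapsto\{\zeta,f\}$ is an isomorphism from $\mu_{\Qbar}\otimes\Qbar(X)^*$ onto the torsion subgroup of $K_2(\Qbar(X))$.
\end{quoted}

Let $A\in\A(\Qbar)$ have rational coefficients, and let $a$ be a common multiple of the orders of the tame symbols of $\{x,y\}$. Under the isomorphism of Theorem F, the tame symbols are given by the divisor map. So $a\{x,y\}$ is a Galois invariant element of
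\[
\ker\bigl(\mu_{\Qbar}\otimes\Qbar(X)^*\to\mu_{\Qbar}\otimes\operatorname{Div}X_{\Qbar}\bigr)=\operatorname{Tor}(\mu_{\Qbar},\operatorname{Pic}X_{\Qbar})=\operatorname{Jac}(X)(\Qbar)_{\rm tors}(1).
\]
Let $p$ be a prime of good reduction for $X$, and let $Z_p(T)$ be the numerator of the zeta function of $X$ modulo $p$. An invariant element of order prime to $p$ is killed by $1-p\operatorname{Frob}_p$, where $\operatorname{Frob}_p$ acts on the Jacobian. It is therefore killed by the determinant $Z_p(p)$, which is a positive integer.

With a second good prime $p'$, put $c=a\,Z_p(p)Z_{p'}(p')$. Then $c\{x,y\}$ vanishes over $\Qbar$, so it comes from $K_2(\Q)$. By Matsumoto's theorem,
\[
c\,(x\wedge y)=\sum_jn_j\,z_j\wedge(1-z_j)+\theta,\qquad n_j\in\Z,\quad z_j\in\Q(X),\quad\theta\in\textstyle\bigwedge^2\Q^* .
\]
As $K_2(\Q)$ is torsion, $\theta$ is a rational combination of terms $z\wedge(1-z)$ with $z\in\Q$. These complete the triangulation and contribute nothing to $D(\xi_k)$.

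The element $\sum n_j[z_j(w_k)]$ has integer coefficients and arguments in $\Q(w_k)$. Its image under $\partial$ is $c\,x(w_k)\wedge y(w_k)-\theta$, which is fixed by conjugation. So \eqref{descent} applies to it, and we obtain the following.

\begin{theorem}
Let $A\in\A(\Qbar)$ have rational coefficients, and suppose that each field $F_k=\Q(w_k)$ has exactly one complex place. Then, for a triangulation over $\Q$, the conclusions of Theorem 2 hold with $c=a\,Z_p(p)Z_{p'}(p')$ and with $L_k$ the Galois closure of $F_k$.
\end{theorem}

\noindent\textbf{Example.} For the $A$-polynomial of m389, the curve is $v^2+v=u^3+u^2$, and the $w_k$ generate the quartic field $F$ of discriminant $-688$ \cite[Example 5]{BRV}. The sides of the Newton polygon are primitive and the vertex coefficients are $\pm1$, so we may take $a=2$. The curve has $5$ points modulo $2$ and $6$ points modulo $3$, which gives $Z_2(2)=13$ and $Z_3(3)=34$. Comparing these one prime at a time shows that $c=4$ already suffices. The denominator of $r=\pi\m(A)/V_F$ thus divides $8e_Lq_F$, where $L$ is the Galois closure of $F$ and $\log q_F\le C^4\,688^4$.

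\section{Final remarks}

1) The bound one would most like is $\max_i|D(\sigma_i\xi)|\ge c_0>0$ for all $\xi$ of infinite order. For fields with one complex place, this analogue of Lehmer's conjecture would give $q_F\le C^n|\Delta_F|^{3/2}$. We have not proved it, nor any bound polynomial in $|\Delta_F|$. By \cite{BdJ}, such a bound would imply a polynomial bound for $\#K_2(\OO_F)$ for imaginary quadratic fields.

2) The constant $C$ can be computed from the level $\ell$, the volumes of a few balls and the functions $\chi_v$, but it is very large. Theorem 2 shows that a finite numerical calculation proves an identity of type (a). It does not show that the 28 to 50 decimal places used in \cite{BRV} are enough.

3) The exponent $4$ is half the dimension of $\SL_3$. If facts {\bf A} and {\bf B} were available for $\SL_2$, one would expect the exponent $3/2$. A polynomial bound seems to need something other than Cramer's rule.

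4) For arbitrary $A\in\A(\Qbar)$, formula \eqref{mahler} gives $4\pi\m(A)=D\bigl(\sum_k\epsilon_k(\xi_k-\bar\xi_k)\bigr)$, and the argument lies in $B(L)\otimes\Q$ for a number field $L$. The last part of Theorem 1 then turns a relation between such elements into a finite numerical test, provided the dilogarithm is evaluated at every complex place of $L$.

\end{document}
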